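\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,braket,algorithm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\kb}[1]{\ket{#1}\bra{#1}}
\newcommand{\ee}[2]{\braket{e_{#1}|e_{#2}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}

\floatname{algorithm}{Protocol}

\title{Semi-Quantum Key Distribution Beyond the Noise Limit of the Six-State Protocol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we construct a semi-quantum key distribution protocol that tolerates an error rate of $29.85\%$ in each direction of a depolarizing qubit channel. The best earlier semi-quantum tolerance for this channel is $17.8\%$, and the fully quantum six-state protocol is known to stop at $27.64\%$. Our classical user encodes the key in the order in which he returns the qubits. We prove that reordering is necessary, in that no semi-quantum protocol without it tolerates $29.29\%$. We also find the exact tolerance of the original measure-resend protocol with mismatched measurements and two-way post-processing: $25\%$ for independent channels and $1/3$ for correlated ones. Our key-rate bounds are asymptotic, apply to asymmetric channels, and hold against general attacks.
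\end{abstract}

\section{Introduction}

Quantum key distribution (QKD) gives two parties, Alice ($A$) and Bob ($B$), a common key about which an eavesdropper Eve ($E$) knows essentially nothing, whatever her computing power. In semi-quantum key distribution (SQKD) \cite{BKM,BGKM}, qubits travel from $A$ to $B$ and back, and $B$ is ``classical.'' He may measure or prepare a qubit in the computational basis, reflect it untouched, or change the order of the qubits. A standard measure of what this restriction costs is the \emph{noise tolerance}, the largest error rate $Q$ per pass below which the key rate is positive.

Krawec \cite{K16} used mismatched measurements to show that the measure-resend protocol of \cite{BKM} tolerates $7.9\%$ when the two passes are independent and $11\%$ when they are correlated. He conjectured that a fourth test state would bring it to the level of the six-state protocol. Amer and Krawec \cite{AK} later reached $17.8\%$ and $26\%$, which are the best values we know of for qubit SQKD.

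We improve both numbers (see Table \ref{table:main}). Our main result, Theorem \ref{thm:cycle}, is a protocol that tolerates $29.85\%$ over independent depolarizing channels. It rests on two ideas. First, if $B$ secretly shuffles the qubits, then a general attack reduces to two \emph{independent} memoryless channels, and mismatched statistics constrain such channels very tightly. Second, $B$ can encode a key bit by cyclically shifting a group of qubits, which $A$ detects with Bell measurements. The protocol stays within the model of \cite{BGKM}, but it needs a quantum memory for $A$ and delay lines for $B$. We therefore also treat protocols that need less.

After reviewing earlier work, we determine what the test statistics reveal about an attack. We then derive a key-rate formula and apply it to three protocols. Finally, we bound all protocols that do not reorder, and we extend our proofs to general attacks.

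\begin{table}[ht]
\centering
\begin{tabular}{l|cc}
 & Independent & Correlated\\
\hline
Old bound from \cite{K16} & $7.9\%$ & $11\%$\\
Old bound from \cite{AK} (three bases) & $17.8\%$ & $26\%$\\
\hline
Measure-resend, three states (Theorem \ref{thm:mr}) & $1/6$ & $21.9\%$\\
Measure-resend, four states (Theorem \ref{thm:mr}) & $25\%$ & $1/3$\\
Measure-resend, four states, shuffled (Theorem \ref{thm:shuffle}) & $27.6\%$ & --\\
Key encoded in the order (Theorem \ref{thm:cycle}) & $\mathbf{29.85\%}$ & --\\
\hline
Upper bound without reordering (Theorem \ref{thm:nogo}) & $29.29\%$ & --\\
Upper bound for any protocol & $1/3$ & --
\end{tabular}
\caption{Noise tolerance, as an error rate per pass. The two channel models are those of \cite{K16} and are defined in Section \ref{sec:sym}.}\label{table:main}
\end{table}

\subsection{Related Work}

Mismatched measurements go back to Barnett et al.\ \cite{BHP} and were used to raise key rates in \cite{WMU}. They were extended to two-way channels in \cite{K16}, and to three bases on such channels in \cite{AK}. The latter paper also introduced the rule of keeping a round only if $A$ gets back the bit she sent. We use that rule, and Lemma \ref{lem:memory} is a compact form of the estimates in these two papers.

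Advantage distillation with a repetition code is due to Maurer \cite{Maurer}. Chau \cite{Chau} showed that two-way post-processing takes the six-state protocol to $(5-\sqrt5)/10\approx27.64\%$, and Bae and Ac\'in \cite{BA} gave the criterion that we adapt in Theorem \ref{thm:rate}. Sun, Bhatti and Elkouss \cite{SBE} recently proved that no classical post-processing of the six-state data passes this value. Their converse was extended to all Bell-diagonal states by Mishra and Senthilkumar \cite{MS} and by Shi et al.\ \cite{Shi}. Entanglement distillation does pass it \cite{BDSW,SGBE}, but uses quantum gates at both ends.

Rearranging the halves of Bell pairs was proposed for QKD by Deng and Long \cite{DL}. Reordering by a classical user was introduced in \cite{BGKM}, where robustness was proven, and was combined with Bell states in \cite{Wang,CHT}. In those SQKD protocols the order is eventually announced, whereas in ours a part of it stays secret and forms the raw key. Using a random choice by one party to control correlations between the two passes is familiar from continuous-variable QKD \cite{Pir}.

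For general attacks we use the postselection technique \cite{CKR}, following the corrected argument of Nahar et al.\ \cite{Nahar}. Lemma \ref{lem:decouple} is a two-channel version of the de Finetti reduction with a fixed marginal \cite{FR,Nahar}. The extension to general attacks is asserted in \cite{K16}, while \cite{AK,K18} leave a rigorous proof open.

\subsection{Notation}

Logarithms are base two, $h$ is the binary entropy, and $H(\cdot|\cdot)$ and $S(\cdot|\cdot)$ are the conditional Shannon and von Neumann entropies. The three qubit bases are $Z$, $X$ and $Y$, with $\ket{+}=(\ket0+\ket1)/\sqrt2$ and $\ket{0_Y}=(\ket0+i\ket1)/\sqrt2$. The Pauli matrices are $\sigma_0=I,\sigma_x,\sigma_y,\sigma_z$, and $\ket{\Phi^+}=(\ket{00}+\ket{11})/\sqrt2$. The largest singular value of a matrix is denoted $\|\cdot\|$.

A qubit channel acts on Bloch vectors as $x\mapsto Mx+t$. We call $M$ its Bloch matrix, and the channel is unital when $t=0$. The depolarizing channel with error rate $Q\le1/2$ is
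\[
\cE_Q(\rho)=v\rho+Q\tr(\rho)I,\qquad v=1-2Q.
\]
As in \cite{K16}, all signals are ideal qubits and there is no loss.

\section{Channel Tomography}\label{sec:tomo}

Let $\Psi_3=\{\ket0,\ket1,\ket+\}$ and $\Psi_4=\Psi_3\cup\{\ket{0_Y}\}$. All our protocols use the test of \cite{K16,AK}, given in Protocol \ref{prot:test}.

\begin{algorithm}
\caption{Test Round}\label{prot:test}
Every choice below is random, and every option has positive probability.
\begin{enumerate}
\item $A$ sends a state from $\Psi$, where $\Psi=\Psi_3$ or $\Psi_4$.
\item $B$ either reflects the qubit, or measures it in $Z$ and resends his outcome $b$.
\item $A$ measures the returning qubit in $Z$ or $X$, or also in $Y$ if $\Psi=\Psi_4$.
\item All choices and outcomes are later disclosed, including the mismatched ones.
\end{enumerate}
\end{algorithm}

\subsection{Attacks with Memory}\label{sec:memory}

In a collective attack, $E$ applies unitaries $U_F$ and $U_R$ on the two passes, using one ancilla prepared in a state $\ket\chi$. For bits $a,b,r$, define the ancilla vectors $\ket{e_{abr}}=\bra rU_R\ket b\bra bU_F\ket a\ket\chi$ and put $p_{abr}=\ee{abr}{abr}$. If $A$ sends $\ket\psi$, $B$ measures $b$, and $A$ observes $\ket\phi$, then $E$ is left with
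\begin{equation}\label{eq:branch}
\sum_{a,r}\braket{a|\psi}\braket{\phi|r}\ket{e_{abr}}.
\end{equation}
If $B$ reflects, she is left with the sum of (\ref{eq:branch}) over $b$. The squared norms are the probabilities of these outcomes. We will use only this rule, so the $\ket{e_{abr}}$ may be arbitrary vectors that need not come from unitaries. This matters in Section \ref{sec:general}.

Define linear maps by
\[
\cN_b(\ket a\bra{a'})=\sum_{r,r'}\ee{a'br'}{abr}\ket r\bra{r'},
\]
and define $\cN$ in the same way with $\ket{e_{a0r}}+\ket{e_{a1r}}$ in place of $\ket{e_{abr}}$. The test reveals $\bra\phi\cN_b(\kb\psi)\ket\phi$ and $\bra\phi\cN(\kb\psi)\ket\phi$, and in particular every $p_{abr}$. The projectors onto $\Psi_4$ span all $2\times2$ matrices, so with $\Psi_4$ the three maps are known completely. Put $\cD=\cN-\cN_0-\cN_1$ and
\[
D_4=\bra1\cD(\ket1\bra0)\ket0,\qquad D_3=\tfrac12\tr[\sigma_x\cD(\sigma_x)].
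\]
Since $\sigma_x=2\kb+-\kb0-\kb1$, the number $D_3$ is observable with $\Psi_3$ alone.

\begin{lemma}\label{lem:memory}
We have $|\ee{000}{111}|\ge C_j$ for $j=3,4$, where
\begin{align*}
C_4&=|D_4|-\sqrt{p_{010}p_{101}},\\
C_3&=|D_3|-\sqrt{p_{010}p_{101}}-\sqrt{p_{001}p_{110}}-\sqrt{p_{011}p_{100}}.
\end{align*}
\end{lemma}
\begin{proof}
Only terms with different values of $b$ survive in $\cD$. Hence
\[
D_4=\ee{000}{111}+\ee{010}{101},\qquad D_3=\operatorname{Re}\big(D_4+\ee{001}{110}+\ee{011}{100}\big).
\]
Apply the Cauchy--Schwarz inequality to every term except $\ee{000}{111}$.
\end{proof}

\subsection{Independent Channels}

Suppose instead that $E$ applies a qubit channel $\cF$ to every forward qubit and a channel $\cR$ to every returning qubit, and keeps both environments. We call this an \emph{independent attack}. Then
\begin{equation}\label{eq:indep}
\cN=\cR\circ\cF,\qquad \cN_b(\rho)=\bra b\cF(\rho)\ket b\,\cR(\kb b).
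\end{equation}
The test with $\Psi_4$ reveals these maps, but it does not determine $\cF$ and $\cR$ separately. Let $F_i$ and $R_j$ be their Kraus operators (four each, some possibly zero), and define the $4\times4$ matrix
\begin{equation}\label{eq:Lambda}
\Lambda_{ij}=\tfrac12\tr(R_jF_i).
\end{equation}
A change of Kraus operators multiplies $\Lambda$ by unitaries, so $\|\Lambda\|$ depends only on the channels. The number $f=\tr\Lambda^\dagger\Lambda$ is the entanglement fidelity of $\cN$, and so it is observable.

\subsection{Symmetric Channels}\label{sec:sym}

We call the statistics \emph{symmetric} if $\cN_b(\rho)=\bra b\cE_Q(\rho)\ket b\,\cE_Q(\kb b)$ and $\cN$ is unital with Bloch matrix $\operatorname{diag}(1-2Q_A,1-2Q_A,v^2)$, where $Q_A\le1/2$. Following \cite{K16}, the \emph{independent} model has $Q_A=2Q(1-Q)$, which is what $\cE_Q$ on each pass produces. The \emph{correlated} model has $Q_A=Q$. For symmetric statistics, $D_3=D_4=1-2Q_A$ and
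\begin{equation}\label{eq:symp}
p_{000}=p_{111}=(1-Q)^2,\qquad p_{010}=p_{101}=Q^2,
\end{equation}
while the other four $p_{abr}$ equal $Q(1-Q)$.

Our upper bounds use the following \emph{Pauli attacks}. $E$ draws independent bits $u,w$, each equal to $1$ with probability $Q$. She draws a bit $z$ with $\Pr(u,w,z)=\frac12[\Pr(u,w)+(-1)^zc_{uw}]$, where the parameters satisfy $|c_{uw}|\le\Pr(u,w)$. She also draws an independent uniform bit $k$. She applies $\sigma_x^u\sigma_z^k$ on the forward pass and $\sigma_x^w\sigma_z^{k+z}$ on the reverse pass. When $B$ measures, only $u$ and $w$ matter, so the maps $\cN_b$ are the symmetric ones. When he reflects, the qubit suffers $\sigma_x^{u+w}\sigma_z^z$, so $\cN$ is unital with Bloch matrix
\begin{equation}\label{eq:pauli}
\operatorname{diag}\big(c_{00}+c_{11}+c_{01}+c_{10},\;c_{00}+c_{11}-c_{01}-c_{10},\;v^2\big).
\end{equation}

These attacks coordinate the two passes. The next lemma shows that an attacker who cannot do so gains nothing over the depolarizing channels themselves, as far as the two quantities we need are concerned.

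\begin{lemma}\label{lem:rigid}
Let $Q<1/3$, and let an independent attack produce the same $\Psi_4$ statistics as $\cE_Q$ on each pass. Then
\[
\|\Lambda\|\ge\frac{1+3v}{4}\qquad\text{and}\qquad|\ee{000}{111}|\ge v^2.
\]
\end{lemma}
\begin{proof}
Let the channels act as $x\mapsto M_Fx+t_F$ and $x\mapsto M_Rx+t_R$. By (\ref{eq:indep}), $\cR(\kb b)=\cE_Q(\kb b)$ for both $b$. So $t_R=0$, and the third column of $M_R$ is $(0,0,v)^T$. Likewise the third row of $M_F$ is $(0,0,v)$. From $\cR\circ\cF=\cE_Q\circ\cE_Q$ we get $M_RM_F=v^2I$ and $M_Rt_F=0$, so $t_F=0$.

By the singular value decomposition, $M_F=O_1\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)O_2$ with $O_1,O_2\in SO(3)$, where every $\lambda_l$ has the sign of $\det M_F$. Then $M_R=O_2^T\operatorname{diag}(v^2/\lambda_l)O_1^T$. Rotations of the Bloch ball are unitary conjugations, and a unital channel with a diagonal Bloch matrix is a Pauli channel. So there are unitaries $U_1,U_2$ and probability vectors $(\alpha_i)$, $(\beta_j)$ for which we may take
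\[
F_i=\sqrt{\alpha_i}\,U_1\sigma_iU_2,\quad R_j=\sqrt{\beta_j}\,U_2^\dagger\sigma_jU_1^\dagger,\quad
4\alpha_0=1+\sum_l\lambda_l,\quad4\beta_0=1+\sum_l\frac{v^2}{\lambda_l}.
\]
If the $\lambda_l$ were negative, then $\alpha_0,\beta_0\ge0$ and Cauchy--Schwarz would give $1\ge(\sum_l|\lambda_l|)(\sum_lv^2/|\lambda_l|)\ge9v^2$. This contradicts $v>1/3$, so the $\lambda_l$ are positive. A second use of Cauchy--Schwarz gives
\[
\|\Lambda\|\ge\Lambda_{00}=\sqrt{\alpha_0\beta_0}\ge\frac{1+3v}{4}.
\]

For the second claim, $\ket{e_{abr}}=\sum_{i,j}\bra bF_i\ket a\bra rR_j\ket b\ket{i,j}$, so that
\[
\ee{111}{000}=\bra0\cF(\ket0\bra1)\ket1\cdot\bra0\cR(\ket0\bra1)\ket1.
\]
Let $M'_F$ and $M'_R$ be the upper left $2\times2$ blocks of $M_F$ and $M_R$. If the entries of $M'_F$ are $m_{ll'}$, then
\[
|\bra0\cF(\ket0\bra1)\ket1|^2=\frac{(m_{11}+m_{22})^2+(m_{12}-m_{21})^2}{4}
=\det M'_F+\frac{(m_{11}-m_{22})^2+(m_{12}+m_{21})^2}{4}\ge\det M'_F,
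\]
and the same holds for $\cR$. Now $\det M'_F=\det M_F/v$ and $\det M'_R=\det M_R/v$. Both are positive, and their product is $v^4$.
\end{proof}

The mismatched events, in which $B$ resends a $Z$ state and $A$ measures in $X$ or $Y$, are what give $t_R=0$ in this proof.

\section{Applications}

We now analyze the measure-resend protocol, the same protocol with a shuffle, and our new protocol. For the first, ``attack'' will mean one as in Section \ref{sec:memory}. For the other two it will mean an independent attack. Section \ref{sec:general} proves that neither restriction changes the key rate, so all our theorems hold against general attacks.

\subsection{QKD Security}\label{sec:security}

Let $A$ send $N$ qubits. A rate $r$ is \emph{achievable} on a given channel if the protocol outputs $(r-o(1))N$ key bits or aborts, and two conditions hold as $N\to\infty$. On the given channel, the abort probability tends to zero. Under every attack, the output is within vanishing trace distance of an ideal one, in which the keys, if produced, are equal, uniform and independent of $E$. Our protocols use a small fraction $\delta$ of the qubits for tests, and abort unless the observed frequencies are close to those of the given channel. An attack is \emph{compatible} if it reproduces that channel's test statistics exactly.

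The other qubits are divided into \emph{cells} of $m$ qubits. A cell either fails publicly, or gives $A$ a bit $a$ and $B$ a bit $b$, and leaves $E$ with a vector $\ket{g_{ab}}$. The squared norm $q_{ab}$ of this vector is the probability of that event. In all our protocols the test statistics determine
\[
P=\sqrt{q_{00}q_{11}}\qquad\text{and}\qquad W=\sqrt{q_{01}q_{10}}.
\]

The cells are grouped into \emph{blocks} of $n$, with $n$ even. In each block $B$ draws a uniform bit $K$ and announces $s=(b_1\oplus K,\dots,b_n\oplus K)$. The block is kept if no cell failed, $s$ has weight $n/2$, and all the bits $a_i\oplus s_i$ have a common value $K'$. Otherwise the block is publicly discarded and $K=K'=0$. (The weight condition lets us treat asymmetric channels.) Error correction and privacy amplification are applied to the bits $K$. Writing $T$ for the public record of a block, the rate per block is \cite{DW}
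\begin{equation}\label{eq:DW}
\min S(K|ET)-H(K|K'T),
\end{equation}
where the minimum is over compatible attacks.

We need the following case of Theorem 1 of \cite{K16}. Let $\rho_{KE}=\nu^{-1}\sum_{k,i}\kb k\otimes\kb{x_i^k}$ be a state with $k\in\{0,1\}$ and $\braket{x_i^0|x_i^0}=\braket{x_i^1|x_i^1}=\nu_i$. Then, with the sum taken over $\nu_i>0$,
\begin{equation}\label{eq:krawec}
S(K|E)\ge\sum_i\frac{2\nu_i}{\nu}\left[1-h\left(\frac12+\frac{|\operatorname{Re}\braket{x_i^0|x_i^1}|}{2\nu_i}\right)\right].
\end{equation}

\begin{theorem}\label{thm:rate}
Suppose that $|\braket{g_{00}|g_{11}}|\ge C>0$ for every compatible attack. Then, in the limit $\delta\to0$, the key rate satisfies
\begin{equation}\label{eq:rate}
r\ge\frac1{nm}\binom n{n/2}\left[P^n\left(1-h\left(\frac{1+(C/P)^n}2\right)\right)-(P^n+W^n)\,h\left(\frac{W^n}{P^n+W^n}\right)\right].
\end{equation}
If $C^2>PW$, this is positive for all large even $n$.
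\end{theorem}
\begin{proof}
Fix $s$ of weight $n/2$. When $K=k$ and $K'=k'$, $E$ holds $2^{-1/2}\bigotimes_i\ket{g_{s_i\oplus k',\,s_i\oplus k}}$. Its squared norm is $P^n/2$ if $k=k'$, and $W^n/2$ otherwise. So the block is kept with this $s$ with probability $P^n+W^n$, and the error rate is then $W^n/(P^n+W^n)$. The two vectors with $k=k'$ have inner product $|\braket{g_{00}|g_{11}}|^n/2$. Apply (\ref{eq:krawec}) with these as the first pair, and drop the nonnegative term of the other pair. Summing over $s$ and using (\ref{eq:DW}) gives (\ref{eq:rate}).

Now let $C^2>PW$. Since $C\le P$, we have $W<P$. The case $W=0$ is clear. Otherwise put $x=(C/P)^n$ and $y=(W/P)^n$. We have $1-h(\frac{1+x}2)\ge x^2/(2\ln2)$, and $(1+y)h(\frac y{1+y})=(1+y)\log(1+y)-y\log y\le y(2-\log y)$. Hence the bracket in (\ref{eq:rate}) is at least
\[
P^n\left[\frac{(C/P)^{2n}}{2\ln2}-\left(\frac WP\right)^n\left(2+n\log\frac PW\right)\right].
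\]
This is positive for large $n$, because $(C/P)^2>W/P$.
\end{proof}

\subsection{The Measure-Resend Protocol}

Protocol \ref{prot:mr}, without the optional shuffle, has the same quantum stage as the protocol analyzed in \cite{K16}. Only the classical processing differs.

\begin{algorithm}
\caption{$\Psi$-SQKD, with an Optional Shuffle}\label{prot:mr}
\begin{enumerate}
\item The users perform steps 1--3 of Protocol \ref{prot:test} on $N$ qubits, with independent and identically distributed choices. The states $\ket0$ and $\ket1$ are equally likely.
\item \emph{Without the shuffle}, they afterwards relabel the rounds by a public uniform permutation.

\emph{With the shuffle}, $B$ waits for all $N$ qubits and permutes them by $\pi$ before he acts, and by $\pi'$ afterwards. These permutations are uniform, independent and secret. He announces them once $A$ has measured all $N$ qubits, and she relabels her preparations and outcomes to match his rounds.
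\item The first $\lfloor\delta N\rfloor$ rounds are disclosed as tests.
\item Every other round is a cell with $m=1$. It succeeds if $A$ sent a $Z$ state $\ket a$, $B$ measured some $b$, and $A$ measured in $Z$ and found $a$ again.
\item The users continue as in Section \ref{sec:security}.
\end{enumerate}
\end{algorithm}

By the \emph{raw data} we mean the bits $(a,b,r)$ of the non-test rounds in which all three steps used $Z$. These are the rounds used for key in \cite{K16,AK}. To show that our thresholds are exact we use Theorem 1 of \cite{MS}, which states the following. Let $A$ and $B$ measure in $Z$ copies of a Bell-diagonal state with weights $\lambda_1,\dots,\lambda_4$ on $\Phi^+,\Phi^-,\Psi^+,\Psi^-$, where $\lambda_3+\lambda_4\le1/2$, and let $E$ hold the purification. If
\begin{equation}\label{eq:MS}
(\lambda_1-\lambda_2)^2\le(\lambda_1+\lambda_2)(\lambda_3+\lambda_4),
\end{equation}
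then no protocol using public discussion and private or public randomness yields a key.

\begin{theorem}\label{thm:mr}
Without the shuffle, $\Psi_j$-SQKD has a positive key rate on any channel with $C_j>(p_{000}p_{111}p_{010}p_{101})^{1/4}$. For symmetric statistics this condition reads
\begin{equation}\label{eq:mrsym}
1-2Q_A>Q\quad(j=4),\qquad\qquad1-2Q_A>3Q-2Q^2\quad(j=3).
\end{equation}
If (\ref{eq:mrsym}) fails, no classical processing of the raw data yields a key.
\end{theorem}
\begin{proof}
Here $\ket{g_{ab}}=\gamma\ket{e_{aba}}$, where $\gamma>0$ depends only on the probabilities of the users' choices. The first claim thus follows from Lemma \ref{lem:memory} and Theorem \ref{thm:rate}. By (\ref{eq:symp}) the condition becomes $C_j>Q(1-Q)$, which is (\ref{eq:mrsym}).

Suppose $C_j\le Q(1-Q)$. Consider the Pauli attack with $c_{00}=C_j$ and $c_{11}=Q^2$, where $c_{01}=c_{10}$ is $0$ for $j=4$ and $Q(1-Q)$ for $j=3$. If $C_j<0$, set $c_{00}=0$ instead, and scale down the other parameters so that the sum of all four is $1-2Q_A$. By (\ref{eq:pauli}) this attack is compatible, since the second diagonal entry is not observed when $j=3$. Let $E$ run it coherently, keeping her random bits in superposition. Up to an isometry,
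\[
\ket{e_{abr}}=\ket{u,w}\otimes\sum_z(-1)^{zb}\sqrt{\Pr(u,w,z)}\ket z,\qquad u=a\oplus b,\quad w=b\oplus r.
\]
Publishing $a\oplus r$ gives $E$ nothing new, as it equals $u\oplus w$. When $a\ne r$, the bit $b$ is uniform and independent of $(a,r)$. The users could generate such rounds from private randomness, which would leave $E$ with less information, so these rounds do not help. The rounds with $a=r$ form a measured Bell-diagonal source, in which $\lambda_1-\lambda_2$, $\lambda_1+\lambda_2$ and $\lambda_3+\lambda_4$ are proportional to $c_{00}$, $(1-Q)^2$ and $Q^2$. Since $0\le c_{00}\le Q(1-Q)$, condition (\ref{eq:MS}) holds.
\end{proof}

In the independent model $1-2Q_A=(1-2Q)^2$, so (\ref{eq:mrsym}) becomes $(1-4Q)(1-Q)>0$ for $\Psi_4$ and $(1-6Q)(1-Q)>0$ for $\Psi_3$. The tolerances are $1/4$ and $1/6$. In the correlated model they are $1/3$ and $(5-\sqrt{17})/4\approx21.9\%$.

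\begin{theorem}\label{thm:shuffle}
With the shuffle, $\Psi_4$-SQKD has a positive key rate in the independent model for all $Q<(5-\sqrt5)/10$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:rigid} we may take $C=\gamma^2v^2$, while $P=\gamma^2(1-Q)^2$ and $W=\gamma^2Q^2$. The condition $C^2>PW$ is $(1-2Q)^2>Q(1-Q)$, that is, $5Q^2-5Q+1>0$.
\end{proof}

These two theorems answer a two-way version of the conjecture in \cite{K16}. Compare the protocols at equal error rate per pass in the independent model, and allow arbitrary classical processing. Then the fourth state alone falls short of the six-state tolerance, while the fourth state together with a shuffle attains it.

\subsection{Encoding the Key in the Order}

To pass the six-state value we stop extracting the key from $B$'s measurements. In Protocol \ref{prot:cycle} he measures only for testing. Let $\Pi$ be the unitary on $m\ge2$ qubits that moves qubit $t$ to position $t+1$ modulo $m$.

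\begin{algorithm}
\caption{Cycle-SQKD}\label{prot:cycle}
\begin{enumerate}
\item $A$ prepares $N$ copies of $\ket{\Phi^+}$. She stores one half of each and sends the other half.
\item $B$ waits for all $N$ qubits and permutes them by a secret uniform $\pi$. He treats the first $\lfloor\delta N\rfloor$ as in step 2 of Protocol \ref{prot:test}. He divides the rest into cells of $m$, and in each cell he draws a uniform bit $b$ and applies $\Pi^b$. He permutes all $N$ qubits by an independent secret uniform $\pi'$ and returns them.
\item When $A$ confirms receipt, $B$ announces $\pi$ and $\pi'$. She applies $\pi$ to her stored qubits and undoes $\pi'$ on the returned ones.
\item In each test position, $A$ measures her stored and her returned qubit in independent random bases from $Z,X,Y$. All test data are disclosed.
\item In each cell, $A$ draws a uniform bit $a$ and applies $\Pi^{-a}$ to the returned qubits. She measures each of them together with the corresponding stored qubit in the Bell basis. The cell succeeds if all $m$ outcomes are $\Phi^+$.
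\item The users continue as in Section \ref{sec:security}.
\end{enumerate}
\end{algorithm}

Measuring a stored half in step 4 amounts to having sent one of the six basis states, so the test includes that of $\Psi_4$.

\begin{theorem}\label{thm:cycle}
Let the two passes be arbitrary qubit channels. Let $f$ be the entanglement fidelity of the round trip, and let $\mu$ be the minimum of $\|\Lambda\|$ over compatible pairs $(\cF,\cR)$. If $4\mu^4>f$, then Cycle-SQKD has a positive key rate for suitable $m$ and $n$. In particular, with $\cE_Q$ on each pass the key rate is positive whenever
\begin{equation}\label{eq:threshold}
(2-3Q)^4>4(1-3Q+3Q^2),
\end{equation}
and hence for all $Q\le29.85\%$.
\end{theorem}
\begin{proof}
For strings $\mathbf i,\mathbf j$ of length $m$, write $F_{\mathbf i}=\bigotimes_tF_{i_t}$ and $R_{\mathbf j}=\bigotimes_tR_{j_t}$. If an operator $O$ acts on the travelling halves of $m$ Bell pairs, the amplitude for finding all pairs in $\Phi^+$ is $2^{-m}\tr O$. Each choice of $(a,b)$ has probability $1/4$. Therefore
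\[
\ket{g_{ab}}=\frac12\sum_{\mathbf i,\mathbf j}2^{-m}\tr\big(\Pi^{-a}R_{\mathbf j}\Pi^bF_{\mathbf i}\big)\ket{\mathbf i,\mathbf j}.
\]
Since $\Pi^{-1}R_{\mathbf j}\Pi=\bigotimes_tR_{j_{t+1}}$, the trace factorizes when $a=b$:
\[
\ket{g_{00}}=\frac12\sum_{\mathbf i,\mathbf j}\prod_t\Lambda_{i_tj_t}\ket{\mathbf i,\mathbf j},\qquad
\ket{g_{11}}=\frac12\sum_{\mathbf i,\mathbf j}\prod_t\Lambda_{i_tj_{t+1}}\ket{\mathbf i,\mathbf j}.
\]
It follows that $q_{00}=q_{11}=f^m/4$. Summing first over $\mathbf i$, we also get
\begin{equation}\label{eq:overlap}
\braket{g_{00}|g_{11}}=\frac14\sum_{\mathbf j}\prod_t(\Lambda^\dagger\Lambda)_{j_tj_{t+1}}=\frac14\tr\big[(\Lambda^\dagger\Lambda)^m\big]\ge\frac{\mu^{2m}}4.
\end{equation}

When $a\ne b$, the trace has the form $\tr(\Pi^{\pm1}O_1\otimes\dots\otimes O_m)$, where each $O_t$ ranges independently over the Kraus operators $R_jF_i$ of $\cN$. This equals the trace of the product of the $O_t$, taken in cyclic or reverse cyclic order. Let $\hat\cN=\sum_OO\otimes\overline O$ be the $4\times4$ matrix of $\cN$. Using $|\tr O|^2=\tr(O\otimes\overline O)$, we find
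\[
q_{01}=q_{10}=\frac14\cdot4^{-m}\tr\big(\hat\cN^m\big)\le4^{-m},
\]
because the eigenvalues of a channel have modulus at most one. Note that every $q_{ab}$ is determined by $\cN$.

Theorem \ref{thm:rate} now applies with $P=f^m/4$, $W\le4^{-m}$ and $C=\mu^{2m}/4$. The condition $C^2>PW$ holds as soon as $(4\mu^4/f)^m>4$, which is true for large $m$.

For depolarizing channels, $f=(1+3v^2)/4$, and Lemma \ref{lem:rigid} gives $\mu\ge(1+3v)/4$ when $v>1/3$. So it suffices that $(1+3v)^4>16(1+3v^2)$, which is (\ref{eq:threshold}). The ratio of the left side to the right side increases on $0\le v\le1$, since its logarithmic derivative has the sign of $2-v+3v^2$. The ratio is below one at $v=1/3$. At $v=0.403$, that is $Q=0.2985$, the left side exceeds $23.81$ and the right side is below $23.80$.
\end{proof}

At $Q=29.85\%$ the round trip has an error rate near $42\%$ and breaks entanglement. A key survives because $E$ can learn the shift only by matching forward errors with reverse errors, and (\ref{eq:overlap}) shows that she does this poorly. There is no conflict with \cite{SBE,MS,Shi}, whose converses concern keys read from single-qubit measurements.

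\subsection{Protocols Without Reordering}

Call an SQKD protocol \emph{in-place} if $B$ handles the qubits one at a time, and either reflects each one or measures it in $Z$ and returns a $Z$ state of his choice. $A$ may use entanglement, memory and arbitrary quantum operations, and public discussion is unlimited. The SQKD protocols of \cite{BKM,K16,AK} are in-place. The proof below uses teleportation simulation \cite{BDSW} and the fact that separable states give no key \cite{CLL}.

\begin{theorem}\label{thm:nogo}
With $\cE_Q$ on each pass and $Q\ge1-1/\sqrt2\approx29.29\%$, no in-place protocol yields a key.
\end{theorem}
\begin{proof}
The hypothesis says that $v^2/2\le Q^2$, so there is a Pauli attack with $c_{00}=c_{11}=v^2/2$ and $c_{01}=c_{10}=0$. By (\ref{eq:pauli}) it acts as $\cE_Q\circ\cE_Q$ when $B$ reflects. When he measures and prepares, it causes two independent bit flips, exactly as the depolarizing channels do. No in-place protocol can tell it from the given channel.

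Take Bell pairs on qubits $(1,2)$ and $(3,4)$. Apply the forward Pauli operator to qubit 2 and the reverse one to qubit 4, and let $\rho$ be the average state. For fixed $u,w,z,k$ the state is, up to a phase,
\[
\frac12\sum_{t,t'}(-1)^{k(t+t')+zt'}\ket{t\oplus u,\,t'\oplus w}_{14}\ket{t,t'}_{23}.
\]
Averaging over $k$ removes the coherence between the two values of $d=t\oplus t'$. Fix $d$ and $y=u\oplus w$, and regard $\ket{x,x\oplus d\oplus y}_{14}$ and $\ket{t,t\oplus d}_{23}$ as basis states $\ket x$ and $\ket t$ of two qubits. The state is then a mixture of the Bell states labelled by $(u,z)$. For $y=1$ the four weights are equal. For $y=0$ they are proportional to $(1-Q)^2\pm v^2/2$ and $Q^2\pm v^2/2$, and none exceeds half of their sum. A Bell-diagonal state with this property is separable. Hence $\rho$ is separable between qubits $14$ and $23$.

$E$ can therefore run the attack as follows. In each round she samples a product component of $\rho$, and places qubits $14$ next to $A$ and qubits $23$ next to $B$. She teleports the forward qubit through $(1,2)$ and the returning qubit through $(3,4)$. Only classical messages cross between the two sides, and she records all of them. Given her record and the public discussion, the two sides are in a product state, so the final keys are independent. By sampling from the conditional distribution of $B$'s key, she guesses $A$'s key as often as $B$ does.
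\end{proof}

Theorems \ref{thm:cycle} and \ref{thm:nogo} show that reordering strictly increases the noise tolerance of the semi-quantum model. For $Q\ge1/3$ each pass breaks entanglement, and the last paragraph of the proof rules out every protocol.

\subsection{General Attacks}\label{sec:general}

We first prove the lemma that separates the two passes. For an isometry $V:\C^2\to\C^8$, put $\ket{\theta_V}=(I\otimes V)\ket{\Phi^+}$, and call the first factor the \emph{reference} qubit. Reading $\C^8$ as an output qubit and an environment, $V$ describes a qubit channel. Let $\tau=\int\kb{\theta_V}^{\otimes N}dV$, with the Haar measure, and let $\mathcal S=\Sym^N(\C^2\otimes\C^8)$.

\begin{lemma}\label{lem:decouple}
Let $\ket\Gamma\in\mathcal S\otimes\mathcal S$ be a unit vector whose $2N$ reference qubits are jointly maximally mixed. Then $\kb\Gamma\le(N+1)^{30}\,\tau\otimes\tau$.
\end{lemma}
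\begin{proof}
By Schur--Weyl duality, $\mathcal S$ is a direct sum of inequivalent irreducible representations of $U(2)\times U(8)$, one for each partition $\lambda$ of $N$ with at most two rows. On $\mathcal S$, the projector $P_\lambda$ onto such a summand agrees with the isotypic projector $P'_\lambda$ acting on the reference qubits alone.

The state $\tau$ is invariant under $U(8)$. It is also invariant under $U(2)$, because $(U\otimes I)\ket{\theta_V}=\ket{\theta_{VU^T}}$. Its reference qubits are maximally mixed, so Schur's lemma gives
\[
\tau=\sum_\lambda w_\lambda\frac{P_\lambda}{\tr P_\lambda},\qquad w_\lambda=2^{-N}\tr P'_\lambda>0.
\]
The hypothesis gives $\bra\Gamma P_\lambda\otimes P_{\lambda'}\ket\Gamma=w_\lambda w_{\lambda'}$. Taking the inverse on $\mathcal S\otimes\mathcal S$, we get
\[
\bra\Gamma(\tau\otimes\tau)^{-1}\ket\Gamma=\Big(\sum_\lambda\tr P_\lambda\Big)^2=(\dim\mathcal S)^2\le(N+1)^{30}.
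\]
Finally, $\kb\Gamma\le\bra\Gamma O^{-1}\ket\Gamma\,O$ for every positive definite $O$.
\end{proof}

We use three standard facts about the smooth min-entropy $H^\epsilon_{\min}$ \cite{TCR,Tom}.
\begin{enumerate}
\item[(F1)] For every $\xi>0$ there is $c>0$ such that, for all large $L$ and every state $\rho_{KE}$ in which $K$ is a classical bit, $\rho^{\otimes L}$ has $H^\epsilon_{\min}(K^L|E^L)\ge L(S(K|E)-\xi)$ with $\epsilon=2^{-cL}$.
\item[(F2)] If a subnormalized state satisfies $\omega_{KE}\le2^{-\kappa}I\otimes\varsigma_E+\Delta$, with $\varsigma_E$ a state and $\Delta\ge0$, then $H^\epsilon_{\min}(K|E)\ge\kappa$ for $\epsilon=\sqrt{2\tr\Delta}$. Conversely, $H^\epsilon_{\min}(K|E)\ge\kappa$ implies such an inequality with $\tr\Delta\le2\epsilon$.
\item[(F3)] If $H^\epsilon_{\min}(K|E)\ge\kappa$ and $j$ further bits are disclosed, then two-universal hashing of $K$ to $\ell$ bits gives a key within trace distance $2\epsilon+2^{-(\kappa-j-\ell)/2}$ of a uniform secret one.
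\end{enumerate}

\begin{theorem}\label{thm:general}
The rate (\ref{eq:DW}) is achievable against general attacks. For Protocol \ref{prot:mr} without the shuffle, the minimum is over the compatible attacks of Section \ref{sec:memory}. For Protocol \ref{prot:mr} with the shuffle, and for Protocol \ref{prot:cycle}, it is over the compatible independent attacks.
\end{theorem}
\begin{proof}
We first show in each case that the protocol is a fixed completely positive map applied to a vector $\ket\Gamma$, and that
\begin{equation}\label{eq:dom}
\kb\Gamma\le G\int_\Theta\kb\theta^{\otimes N}d\theta,\qquad G\le(N+1)^{63}.
\end{equation}
Here $d\theta$ is a probability measure on a compact set $\Theta$ of attacks of the stated kind, and $E$ holds all purifying systems.

\emph{Step 1: no shuffle.} Let $A$ record her choice coherently. If she sends $\ket\psi$ with probability $p_\psi$, she prepares $\sum_a\ket{A_a}\ket a$, where $\ket{A_a}=\sum_\psi\sqrt{p_\psi}\braket{a|\psi}\ket{\text{label }\psi}$. If $B$ measures with probability $p$, let him apply the isometry $\ket b\mapsto\ket{B_b}\ket b$, where $\ket{B_b}=\sqrt p\ket b+\sqrt{1-p}\ket{\text{reflect}}$. Measuring these records and the returned qubits at the end reproduces the protocol.

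$E$ never touches the records. So however she attacks, and however she interleaves the rounds, the users' state is supported on $\mathcal K^{\otimes N}$, where
\[
\mathcal K=\operatorname{span}\{\ket{A_0},\ket{A_1}\}\otimes\operatorname{span}\{\ket{B_0},\ket{B_1}\}\otimes\C^2\cong\C^8.
\]
The public relabelling makes this state permutation invariant, so it has a purification $\ket\Gamma\in\Sym^N(\mathcal K\otimes\C^8)$. Everything that $E$ holds, including the permutation, can be obtained from the purifying system by a channel, so we give her that system.

Let $\Theta$ be the unit sphere of $\mathcal K\otimes\C^8$. The projector onto the symmetric subspace equals its dimension times $\int\kb\theta^{\otimes N}d\theta$, and (\ref{eq:dom}) follows. Every $\theta\in\Theta$ can be written as $\sum_{a,b,r}\ket{A_a}\ket{B_b}\ket r\ket{e_{abr}}$, and measuring it gives exactly the rule (\ref{eq:branch}).

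\emph{Step 2: with the shuffle.} $B$ returns nothing until he holds all $N$ qubits, and nothing is announced until $A$ has all $N$ back. So a general attack is an isometry on the $N$ forward qubits, followed by an isometry on the $N$ returning qubits and $E$'s memory. Feed each of the $2N$ inputs with half of a Bell pair, and call the result $\ket{\Gamma_0}$. It consists of $N$ forward (reference, output) pairs, $N$ reverse pairs, and $E$'s system. Its reference qubits are jointly maximally mixed.

Sending a system into an input is the same, up to a constant, as projecting that system and the input's reference qubit onto $\ket{\Phi^+}$. Hence the protocol with $\pi$ and $\pi'$ omitted is a completely positive map on these $4N$ qubits, and this map does not depend on the attack.

Now restore the shuffles. $B$'s use of $\pi$, together with $A$'s matching step, permutes the forward pairs of $\ket{\Gamma_0}$. Likewise $\pi'$ permutes the reverse pairs. (In Protocol \ref{prot:mr} this uses the fact that $A$'s choices are independent and identically distributed.) The averaged state $\bar\Gamma$ of the $4N$ qubits is therefore invariant under permuting the forward pairs and the reverse pairs \emph{separately}. Its canonical purification $\ket\Gamma=(\bar\Gamma^{1/2}\otimes I)\sum_x\ket x\ket x$ then lies in $\mathcal S\otimes\mathcal S$, where each $\C^8$ consists of an output qubit and two purifying qubits.

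As before, we give $E$ the purifying system, from which she can recover her actual system together with $\pi$ and $\pi'$. Lemma \ref{lem:decouple} yields (\ref{eq:dom}) with $\ket\theta=\ket{\theta_V}\ket{\theta_{V'}}$. These are precisely the independent attacks.

\emph{Step 3: the key length.} For $\theta\in\Theta$, let $t(\theta)$ be the distribution of a test round, and let $s(\theta)=S(K|ET)$ for one block. Both are continuous. Let $t^*$ be the test distribution of the given channel, and let $s^*=\min\{s(\theta):t(\theta)=t^*\}$. Fix $\xi>0$. By compactness there is $\eta>0$ such that $s(\theta)\ge s^*-\xi$ whenever $\|t(\theta)-t^*\|_\infty\le2\eta$. The users accept if every observed frequency is within $\eta$ of $t^*$, which happens on the given channel with probability tending to one.

Let $L=\lfloor(1-\delta)N/(nm)\rfloor$ be the number of blocks. Let $\omega_\theta$ be the subnormalized state, on acceptance, of the bits $K^L$, $E$'s system and the public record, under the attack $\theta^{\otimes N}$. We claim that
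\begin{equation}\label{eq:good}
\omega_\theta\le2^{-\kappa}I\otimes\varsigma+\Delta,\qquad\kappa=L(s^*-2\xi),\qquad\tr\Delta\le2^{-c'N},
\end{equation}
for some state $\varsigma$ and some $\Delta\ge0$, where $c'>0$ does not depend on $\theta$ and $N$ is large. If $\|t(\theta)-t^*\|_\infty>2\eta$, take $\Delta=\omega_\theta$ and use Hoeffding's inequality. Otherwise use (F1) and (F2), noting that the blocks are independent of each other and of the tests.

The operators that satisfy (\ref{eq:good}) form a closed convex set, so $\int\omega_\theta\,d\theta$ satisfies it too. Applying the protocol's completely positive map to (\ref{eq:dom}) shows that the real state obeys $\omega_\Gamma\le G(2^{-\kappa}I\otimes\varsigma+\Delta)$. By (F2), it has $H^\epsilon_{\min}\ge\kappa-\log G$ with $\epsilon=\sqrt{2G\,2^{-c'N}}\to0$.

Let $H^*$ be the value of $H(K|K'T)$ on the given channel. $B$ sends $L(H^*+\xi)$ bits for error correction, which suffices on that channel. The users also compare a two-universal hash of $\xi L$ bits, which catches a disagreement under any attack except with probability $2^{-\xi L}$. By (F3) they can extract $L(s^*-H^*-5\xi)-O(\log N)$ secret bits. Since $\xi$ is arbitrary, the proof is complete.
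\end{proof}

\section{Closing Remarks}

We have raised the noise tolerance of qubit SQKD over independent depolarizing channels from $17.8\%$ to $29.85\%$, with security against general attacks. This exceeds both the limit of the six-state protocol and the limit of every semi-quantum protocol that does not reorder. With the quantum stage of \cite{K16} unchanged, the tolerance for the usual raw data is exactly $25\%$ in the independent model and $1/3$ in the correlated one.

We do not claim that $29.85\%$ is optimal. The true tolerance of the semi-quantum model lies between this value and $1/3$, and that of in-place protocols lies between $25\%$ and $29.29\%$. Both gaps remain open.

Our results concern thresholds. Near a threshold the parameters $m$ and $n$ are large, and the rate (\ref{eq:rate}), though positive, is extremely small. Our shuffle also acts on all $N$ qubits at once. It would be useful to know how much of the gain survives with short delay lines, with loss, and at finite key lengths.

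\end{document}
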